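# The Space Complexity of Hit Rate Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much memory is needed to estimate, in one pass over a trace of requests to $n$ pages, the hit rate of a cache as a function of its size. We obtain nearly tight bounds for three classical eviction policies.

For LRU, estimating the curve at $p$ points to within $\epsilon$ takes $\tilde\Theta(p^2+\epsilon^{-2})$ bits. Up to logarithmic factors, this closes the gap left by Drudi, Harvey, Ingram, Warfield and Wires (APPROX 2015), whose algorithm uses $\tilde O(p^2/\epsilon^2)$ bits. For Belady's optimal offline policy, $\tilde\Theta(\epsilon^{-2})$ bits are necessary and sufficient for error $\epsilon$ at all cache sizes simultaneously. To our knowledge, no sublinear-space algorithm with a worst-case guarantee was known for this policy. For FIFO, $\Omega(n)$ bits are required, even with constant error in both the hit rate and the cache size.

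## 1 Introduction

The hit rate curve of a workload gives, for each cache size, the fraction of requests that the cache would serve. Such curves are used to size caches, to divide memory among tenants, and to compare an eviction policy with the best possible one [MGST70, WID+14, WSAP17, BBH18]. The classical exact algorithms [MGST70, BP74] keep a record for every page. Storage systems can have billions of pages, so in practice the curves are approximated.

Drudi et al. [DHI+15] gave the first sublinear-space algorithm with a proof of accuracy. Their guarantee allows additive error in the hit rate and one grid step of error in the cache size. We state it in a form that also applies to non-monotone curves.

**Definition 1 (Grid Estimate).** Let $C(k)$ be the hit rate at cache size $k$, with $C(0)=0$, and let $n=p\Delta$. Numbers $\hat C_1,\dots,\hat C_p$ form a *$(p,\epsilon)$-grid estimate* if, for every $i$,
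$$\min_{(i-1)\Delta\le k\le i\Delta}C(k)-\epsilon\ \le\ \hat C_i\ \le\ \max_{(i-1)\Delta\le k\le i\Delta}C(k)+\epsilon .$$

For LRU on $m$ requests, they showed that $O(p^2\epsilon^{-2}\log n\log^2 m)$ bits suffice and that $\Omega(p^2+\epsilon^{-2}+\log n)$ bits are necessary. When the two errors are balanced, that is, $p=1/\epsilon$, this leaves the complexity between $\epsilon^{-2}$ and $\epsilon^{-4}$. For other policies, the small-space methods we know of are supported only by experiments.

### 1.1 Our Contributions

We show that the lower bound of [DHI+15] is tight up to logarithmic factors. Our algorithm has a stronger guarantee than Definition 1: its errors in the cache size and in the number of misses are both relative. We then obtain the same guarantee, in the same space, for the optimal offline policy, although that policy's decisions depend on future requests. Finally, we show that FIFO admits no such algorithm. Table 1 lists the bounds.

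### 1.2 Organization

Section 2 describes the model. Section 3 presents the results, the proof ideas and earlier work. Section 4 collects known tools, and Section 5 builds the sample used by both algorithms. Sections 6–8 treat the three policies, and Section 9 lists open questions.

## 2 Setting

A *trace* is a sequence $\sigma_1,\dots,\sigma_m\in[n]$, where $n\ge2$. We write $D[a,b]$ for the number of distinct pages among $\sigma_a,\dots,\sigma_b$, and $D=D[1,m]$.

### 2.1 LRU, FIFO and OPT

A cache of size $k\ge1$ starts empty. A request for an absent page is a *miss*. That page is then loaded, and another page is evicted if the cache was full.

- LRU evicts the page whose last request is oldest.
- FIFO evicts the page that was loaded earliest.
- OPT chooses evictions to minimize the total number of misses [Bel66].

We denote the miss counts by $\mathrm{LRU}(k)$, $\mathrm{FIFO}(k)$ and $\mathrm{OPT}(k)$. Each such curve $M$ satisfies $D\le M(k)\le m$, with $M(k)=D$ for $k\ge D$. The hit rate is $1-M(k)/m$. The LRU and OPT curves are nonincreasing.

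### 2.2 Utility Definition

**Definition 2 (Relative Approximation).** A function $\hat M$ is an *$\epsilon$-approximation* of a nonincreasing curve $M$ if, for every integer $k\ge1$,
$$(1-\epsilon)\,M(\lfloor(1+\epsilon)k\rfloor)\ \le\ \hat M(k)\ \le\ (1+\epsilon)\,M(k).$$

We assume $\epsilon\le1/2$ throughout.

### 2.3 Streaming Model

The trace is fixed in advance. The algorithm knows $n$ and $m$, reads the trace once, and computes its answers from its final memory. Stored random bits count toward its space. Our algorithms succeed with probability at least $1-1/(nm)$, and our lower bounds hold for success probability $2/3$. We put $L=\lceil3\ln(4nm)\rceil$, and $\tilde O,\tilde\Theta$ hide powers of $L$.

## 3 Our Contributions

### 3.1 Highlights of our results

1. **The two errors cost additively for LRU.** A grid estimate takes $O((p^2+\epsilon^{-2})L^2\log n)$ bits.
2. **The whole optimal curve costs about as much as counting distinct pages.** It can be $\epsilon$-approximated in $O(\epsilon^{-2}L^2\log n)$ bits. For additive error in the hit rate, no slack in the cache size is needed. LRU, in contrast, requires such slack.
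3. **FIFO needs linear space.** This holds even if the algorithm may answer for any cache size in a range $[k,3k/2]$.

| Policy | Guarantee | Previous upper bound | Upper bound | Lower bound |
|---|---|---|---|---|
| LRU | $(p,\epsilon)$-grid estimate | $\tilde O(p^2/\epsilon^2)$ [DHI+15] | $\tilde O(p^2+\epsilon^{-2})$ (Cor. 10) | $\Omega(p^2+\epsilon^{-2})$ [DHI+15] |
| LRU | hit rate $\pm\epsilon$ at every size | $\tilde O(n)$ | – | $\Omega(n)$ (Lem. 12) |
| OPT | hit rate $\pm\epsilon$ at every size | $\tilde O(n)$ | $\tilde O(\epsilon^{-2})$ (Cor. 16) | $\Omega(\epsilon^{-2})$ (Lem. 11) |
| LRU, OPT | $\epsilon$-approximation | $\tilde O(n)$ | $\tilde O(\epsilon^{-2})$ (Thms. 9, 15) | $\Omega(\epsilon^{-2})$ (Lem. 11) |
| FIFO | $(p,\epsilon)$-grid estimate | $\tilde O(n)$ per size | – | $\Omega(n)$ (Cor. 18) |

*Table 1: Space in bits. The lower bounds assume that $p$ and $1/\epsilon$ exceed a constant and that $n$ is at least a large constant times $p^2+\epsilon^{-2}$.*

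### 3.2 Algorithmic Overview

Two consecutive requests for the same page enclose a *gap*. The *depth* of the gap is the number of distinct pages requested in it, plus one.

#### 3.2.1 LRU

The LRU curve is the distribution of the depths. The algorithm of [DHI+15] recovers this distribution from increments of approximate distinct counters, so one sketch has to absorb both kinds of error.

We use a separate structure for each kind. A random sample of requests decides which gaps to examine, and a sketch for distinct counting in windows measures their depths. The first controls the error in the miss count and the second controls the error in the cache size. Their space costs add.

#### 3.2.2 OPT

OPT keeps as many gaps as possible, subject to at most $k-1$ of them covering any one time. We solve this packing problem on a weighted sample of the gaps.

Gaps of depth up to about $k/\epsilon$ matter. Sampling all of them at rate $\tilde O(1/(\epsilon^2k))$ would leave $\tilde O(\epsilon^{-3})$ sampled requests waiting in memory. We therefore sample a gap with probability inversely proportional to its depth.

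Deep gaps now have large weights, and their noise could overflow the cache. However, the deep gaps in any feasible solution have total depth $O(k)$ times the number of misses (Lemma 14). This lets us shrink each deep gap by a fraction proportional to its depth, at a total cost of an $O(\epsilon)$ fraction of the misses. The shrinkage offsets the noise. An optimal dual solution gives the bound in the other direction.

### 3.3 Overview of the Lower Bounds

In a FIFO cache, one extra miss can make a later scan miss on every page. This happens only if the scan starts exactly at the eviction boundary, whose position depends on $k$. We construct a trace that reaches this boundary for every $k$ in a wide range. It first records the cache size in the set of pages that get reloaded, and then converts this record into the required number of misses. A set disjointness instance decides whether the extra miss occurs.

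### 3.4 Related Work

The closest work is [DHI+15], which gives a theoretical treatment of the counter stacks of Wires et al. [WID+14]. Sampling individual reuses is an established profiling technique [EH10, SKP10]. Thinning a sample as it ages is standard for sliding windows [BDM02].

SHARDS [WPGA15] samples pages by hashing. Miniature simulation [WSAP17] applies this idea to arbitrary policies, including OPT, and Kosmo [SSS24] treats several policies, including FIFO. Corollary 18 shows that no sublinear-space method can be accurate for FIFO on all traces. Jain and Lin [JL16] emulate OPT in hardware using sampled cache sets and a bounded history.

The interval formulation of caching is well known [BBF+01, BBH18]. So is the method of analyzing a sampled linear program through fixed primal and dual solutions (see, e.g., [AFKK03]). Monniaux and Touzeau [MT19] encode Boolean computations in a FIFO cache of known size.

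## 4 Preliminaries

### 4.1 Gaps and Depths

Let $\nu(t)$ be the next time after $t$ at which $\sigma_t$ is requested. If there is none, call $t$ *final* and put $\nu(t)=d_t=\infty$. Let $\mathcal G$ be the set of non-final times. For $t\in\mathcal G$, define the gap $G_t=\{t+1,\dots,\nu(t)-1\}$ and its depth $d_t=D[t,\nu(t)-1]$.

**Fact 3 ([MGST70]).** LRU hits at time $\nu(t)$ if and only if $d_t\le k$. Hence $\mathrm{LRU}(k)=|\{t\in[m]:d_t>k\}|$.

For weights $Y\in\mathbb R_{\ge0}^{\mathcal G}$ and a capacity $c\ge0$, let
$$H_Y(c)=\max\Big\{\sum_t y_t\ :\ 0\le y_t\le Y_t,\ \ \sum_{t:\,\tau\in G_t}y_t\le c\ \text{ for all }\tau\in[m]\Big\}.$$
Interval matrices are totally unimodular, so there is an integral optimum whenever $Y$ and $c$ are integral. Writing $\lambda(G)=\sum_{\tau\in G}\lambda_\tau$, duality gives
$$H_Y(c)=\min_{\lambda\ge0}\Big\{c\,\lambda([m])+\sum_tY_t\,(1-\lambda(G_t))_+\Big\}.\tag{1}$$

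**Fact 4.** $\mathrm{OPT}(k)=m-H_{\mathbf 1}(k-1)$.

*Proof.* Hits correspond to gaps throughout which the page stays cached. At most $k-1$ such gaps contain a time $\tau$, since $\sigma_\tau$ occupies one slot. Conversely, choose any gaps that cover each time at most $k-1$ times. At a miss, a full cache contains a page that is not inside a chosen gap. Evicting such a page makes every chosen gap end in a hit. ∎

### 4.2 Distinct Counting in Windows

The following sketch is due to Gibbons and Tirthapura. We include its short analysis.

**Lemma 5 ([GT02]).** For $\eta\in(0,1)$, there is a one-pass algorithm using $O(\eta^{-2}L^2\log n)$ bits that, at time $b$ and given any $a\le b$, returns a number $\tilde D[a,b]$. With probability at least $1-e^{-L}$, all pairs $a\le b$ satisfy
$$D[a,b]\le\tilde D[a,b]\le(1+\eta)D[a,b].$$

*Proof.* Let $h:[n]\to\{0,1\}^{\lceil\log_2n\rceil}$ be pairwise independent, and let $q=\lceil288/\eta^2\rceil$. A page belongs to level $j$ if its hash starts with $j$ zeros. For each level, store its $q$ most recently requested pages and their last request times.

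Fix a window with $d$ distinct pages, of which $X_j$ belong to level $j$. The stored data determine $\min\{X_j,q\}$. Use the estimate $2^jX_j$ for the least $j$ with $X_j<q$. It is exact if $d<q$.

Otherwise, let $j^*$ be the least $j$ with $d2^{-j}\le q/2$. By Chebyshev's inequality, the probability that $|2^jX_j-d|>\eta d/3$ for some $j\le j^*$ is at most
$$\frac{9\cdot2^{j^*+1}}{\eta^2d}\le\frac{72}{\eta^2q}\le\frac14 .$$
Outside this event $X_{j^*}<q$, so the estimate lies in $(1\pm\eta/3)d$. Take the median of $O(L)$ independent copies, divide by $1-\eta/3$, and apply a union bound over the windows. ∎

### 4.3 Communication Problems

Alice holds $\alpha\in\{0,1\}^N$ and Bob holds $\beta\in\{0,1\}^N$.

**Theorem 6 ([KS92, CR12]).** Each of the following requires $\Omega(N)$ bits of randomized communication, with any number of rounds.

- *Disjointness:* decide whether $z=|\{i:\alpha_i=\beta_i=1\}|$ is zero.
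- *Gap-Hamming:* decide whether the Hamming distance is at most $N/2-\sqrt N$ or at least $N/2+\sqrt N$.

We encode Disjointness by a block of requests $Q(\alpha,\beta)$ on the pages $[N]\times\{0,1,2\}$. First, for each $i$, Alice requests $(i,0)$ if $\alpha_i=1$ and $(i,1)$ otherwise. Then, for each $i$, Bob requests $(i,0)$ if $\beta_i=1$ and $(i,2)$ otherwise. With $u=2N-1$, the block has $u+1$ requests and $u+1-z$ distinct pages.

## 5 Sampling Gaps

### 5.1 Algorithm

Let $\lceil x\rceil_2$ denote the least power of two that is at least $x$. Put
$$\eta=\epsilon/12,\qquad s=\lceil16L/\eta^2\rceil_2,\qquad w(r)=\max\{1,r/s\}.$$

We run the sketch of Lemma 5. In the analysis, we fix its random bits and assume that all its answers are correct.

Each time $t$ draws an independent level $g_t$ with $\Pr[g_t\ge j]=2^{-j}$, capped at $\lceil\log_2(32n)\rceil$. For a power of two $r\le32n$, let
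$$Y_t(r)=w(r)\cdot\mathbf 1[2^{g_t}\ge w(r)].$$
This variable has mean one. For each such $r$ we maintain $\hat m_r=\sum_{t\in[m]}Y_t(r)$.

For $t\le b<\nu(t)$, let $e_t(b)=\max_{t\le b'\le b}\tilde D[t,b']$. For $t\in\mathcal G$, put $\hat d_t=e_t(\nu(t)-1)$ and $r_t=\lceil\hat d_t\rceil_2$. For final $t$, put $\hat d_t=\infty$. These quantities do not depend on the levels, and for $t\in\mathcal G$ they satisfy
$$d_t\le\hat d_t\le(1+\eta)d_t,\qquad d_t\le r_t\le4d_t.\tag{2}$$

The algorithm keeps a list of records $(t,\sigma_t,g_t,e_t(b))$, where $b$ is the current time. A record is created at time $t$ and is discarded as soon as $Y_t(\lceil e_t(b)\rceil_2)=0$. If it is still present when its page is requested again, its gap is *reported* and the record is removed.

**Lemma 7.** Every $t\in\mathcal G$ with $Y_t(r)>0$ for some $r\ge r_t$ is reported at time $\nu(t)$. With probability at least $1-me^{-L}$, the list never exceeds $6s(1+\ln n)$ records.

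*Proof.* The first claim holds because $e_t$ and $w$ are nondecreasing. For the second, fix $b$. The times $t\le b<\nu(t)$ have distinct values $D[t,b]\in[n]$. Each is in the list independently, with probability at most $s/D[t,b]$. The expected length is therefore at most $s(1+\ln n)$. Since $s\ge L$, a Chernoff bound and a union bound over $b$ give the claim. ∎

We abort if the list exceeds this length. The sketch and the list together use $O(\epsilon^{-2}L^2\log n)$ bits.

### 5.2 Concentration

Let $\hat D=\lfloor\tilde D[1,m]\rfloor$, so that $D\le\hat D\le2D$. Every curve equals $D$ from size $\hat D$ on, so our answer for $\hat D$ is also valid for all larger sizes. We may therefore assume $k\le2D$. In particular,
$$k\le2M\quad\text{for every miss count }M.\tag{3}$$
The *scale* of $k$ is $R=\lceil8k\rceil_2$. It satisfies $8k\le R<16k\le32n$.

**Lemma 8.** Fix $k$ and a set of times. For each time $t$ in the set, fix $a_t\in[0,1]$ and a power of two $\rho_t\in[1,1/\eta]$ with $\rho_tR\le32n$. With probability at least $1-2e^{-L}$,
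$$\Big|\sum_ta_t\big(Y_t(\rho_tR)-1\big)\Big|\le\eta\sum_ta_t\rho_t+\eta k .$$

*Proof.* Let $\theta=\eta s/R$ and $v_t=\rho_tR/s$, so that $\theta v_t=\eta\rho_t\le1$. If $v_t\le1$, then $Y_t(\rho_tR)=1$. Otherwise, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbb E\,e^{\pm\theta a_tY_t(\rho_tR)}=1+\frac{e^{\pm\theta a_tv_t}-1}{v_t}\le\exp(\pm\theta a_t+\theta\eta a_t\rho_t).$$
By independence and Markov's inequality, each tail has probability at most $e^{-\theta\eta k}$. Finally, $\theta\eta k\ge\eta^2s/16\ge L$. ∎

We will apply Lemma 8 at most $m+7$ times for each $k\le2n$, always with coefficients that do not depend on the levels. Together with Lemmas 5 and 7, the total failure probability is at most $34nm\,e^{-L}\le1/(nm)$. From now on we assume that no failure occurs.

## 6 LRU Curves

### 6.1 Algorithm

**Theorem 9.** An $\epsilon$-approximation of $\mathrm{LRU}$ can be computed in one pass with $O(\epsilon^{-2}L^2\log n)$ bits.

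*Proof.* For each scale $R$, and each power $x$ of $1+\eta$ in $[R/16,R]$, maintain the sum of $Y_t(R)$ over all $t$ with $\hat d_t\le x$. Such a $t$ has $r_t\le R$, so every nonzero term is reported by Lemma 7. There are $O(\eta^{-1}\log n)$ counters.

Given $k$, choose such a power $x\in[(1+\eta)k,(1+\eta)^2k]$ and output
$$\hat m_R-\sum_{t:\,\hat d_t\le x}Y_t(R)=\sum_{t:\,\hat d_t>x}Y_t(R).$$
Let $N=|\{t\in[m]:\hat d_t>x\}|$. By (2), $d_t\le k$ implies $\hat d_t\le x$, while $d_t>(1+\epsilon)k$ implies $\hat d_t>x$. Fact 3 then gives
$$\mathrm{LRU}(\lfloor(1+\epsilon)k\rfloor)\le N\le\mathrm{LRU}(k).$$
By Lemma 8 and (3), the output differs from $N$ by at most $\eta N+\eta k\le3\eta N$. ∎

**Corollary 10.** A $(p,\epsilon)$-grid estimate for LRU can be computed in one pass with $O((p^2+\epsilon^{-2})L^2\log n)$ bits.

*Proof.* Apply Theorem 9 with accuracy $\epsilon'=\min\{\epsilon,1/p\}$. Output $\hat C_1=0$, and $\hat C_i=1-\hat M((i-1)\Delta)/m$ for $i\ge2$. This is valid because $(1+\epsilon')(i-1)\Delta\le i\Delta$ and all miss counts are at most $m$. ∎

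### 6.2 Lower Bounds

Corollary 10 matches the lower bound of [DHI+15] up to logarithmic factors. For Definition 2, we use the standard reduction for distinct elements [IW03].

**Lemma 11.** Let $n\ge\epsilon^{-2}$. For each of the three policies, estimating the hit rate at size $n$ to within $\epsilon$ requires $\Omega(\epsilon^{-2})$ bits. So does computing an $\epsilon$-approximation of LRU or OPT.

*Proof.* Take a Gap-Hamming instance with $N=\lfloor1/(5\epsilon^2)\rfloor$. Alice requests the pages $(i,\alpha_i)$, and then Bob requests the pages $(i,\beta_i)$. At every size $k\ge n$, the number of misses is $N$ plus the Hamming distance. The hit rates in the two cases differ by at least $1/\sqrt N>2\epsilon$. An $\epsilon$-approximation has error at most $\epsilon D\le\epsilon m$ at size $n$, so it also distinguishes them. ∎

The slack in the cache size cannot be removed for LRU.

**Lemma 12.** Estimating the LRU hit rate at one prescribed size to within $1/6$ requires $\Omega(n)$ bits.

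*Proof.* Let $Z$ be a sequence of $u$ further distinct pages. Consider the trace $Z,\ Q(\alpha,\beta),\ Z$ with $k=2u$. If $z\ge1$, all requested pages fit in the cache, and there are at most $2u$ misses. If $z=0$, every gap has depth $2u+1$, so all $3u+1$ requests miss. The hit rates differ by more than $1/3$, and Theorem 6 applies with $N=\Theta(n)$. ∎

## 7 Optimal Curves

### 7.1 Algorithm

#### 7.1.1 Packing for All Capacities

We first show how to solve the packing problem online for many capacities at once. The greedy rule is from [CL95, FN95], and the nesting is a form of the stack property of OPT [MGST70, BP74].

**Lemma 13.** Suppose that intervals of $[m]$ arrive in nondecreasing order of right endpoint. Using $O(J)$ times and counters, we can maintain, for every $0\le j\le J$, the largest number of intervals that cover no point more than $j$ times.

*Proof.* Empty intervals are counted separately. A family covers no point more than $j$ times exactly when it can be assigned to $j$ machines with disjoint intervals on each machine.

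Let $E_j$ be the multiset of finishing times of $j$ machines, initially all zero. When $I=[a,b]$ arrives, replace the largest element of $E_j$ below $a$ by $b$, and count $I$. If there is no such element, reject $I$.

*The rule is optimal.* Take an optimal schedule that agrees with the rule on all intervals before $I$. If the rule rejects $I$, then $I$ meets an interval on every machine, so the schedule omits it too. Otherwise, let $\mu$ be the machine chosen by the rule.

- If the schedule puts $I$ on another machine $\mu'$, then $\mu'$ finishes no later than $\mu$, and both finish before $a$. We may swap their unprocessed intervals.
- If the schedule omits $I$, put $I$ on $\mu$ in place of the first unprocessed interval there, if any. That interval ends no earlier than $b$.

In both cases we obtain an optimal schedule that also agrees on $I$.

*The states are nested.* We claim that $E_{j+1}$ always consists of $E_j$ and one extra element. If $E_j$ rejects $I$, then only the extra element of $E_{j+1}$ can change. If $E_j$ accepts $I$, then so does $E_{j+1}$. Either both remove the same value, or $E_{j+1}$ removes its extra element and becomes the old $E_j$ together with $b$. The inclusion persists in each case.

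It therefore suffices to store the $J$ extra elements and the counts. ∎

#### 7.1.2 The Estimator

Fix a scale $R$. For $t\in\mathcal G$, let $\rho_t=\max\{1,r_t/R\}$. Let $\mathcal S$ be the set of *short* gaps, those with $\rho_t=1$. Let $\mathcal L$ be the set of *long* gaps, those with $\rho_t\ge2$. Define
$$Y_t=\begin{cases}Y_t(\rho_tR)&\text{if }\rho_t\le1/\eta,\\0&\text{otherwise.}\end{cases}$$

Put $w=w(R)$. Each $Y_t$ is an integer multiple of $w$. Since $\rho_tR\ge r_t$, every gap with $Y_t>0$ is reported, and gaps are reported in order of their right endpoints.

We feed $Y_t/w$ copies of $G_t$ to Lemma 13 with $J=s$. By integrality, this gives $H_Y(c)$ for every multiple $c$ of $w$ up to $sw\ge R$. Doing so at all scales takes $O(sL\log n)$ bits.

For a size $k$ of scale $R$, we output
$$\hat M(k)=\hat m_R-H_Y(c).$$
Here $c=k-1$ if $R\le\eta s$. Otherwise, $c$ is the least multiple of $w$ that is at least $k-1+2\eta k$.

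#### 7.1.3 Analysis

The next lemma bounds the total weight of the long gaps in any feasible solution.

**Lemma 14.** Let $1\le\kappa\le2k$, let $x\in\{0,1\}^{\mathcal G}$ be feasible for capacity $\kappa-1$, and let $M=m-\sum_tx_t$. Then $\sum_{t\in\mathcal L}\rho_tx_t\le2M$. In particular, $\sum_{t\in\mathcal L}x_t\le M$.

*Proof.* Call a time a miss unless it equals $\nu(t')$ for some chosen gap $t'$. There are $M$ misses.

Let $t$ be a chosen gap, and consider the first request in $G_t$ for each of the $d_t-1$ pages requested there. If this request is not a miss, it ends a chosen gap that contains $t$. There are at most $\kappa-1$ such gaps, so $G_t$ contains at least $d_t-\kappa$ misses.

If $t$ is long, then (2) gives $d_t\ge\rho_tR/4\ge2\rho_tk$. Since $\kappa\le2k\le\rho_tk$, we get $d_t-\kappa\ge\rho_tk$. Each miss lies in fewer than $2k$ chosen gaps. Hence $k\sum_{t\in\mathcal L}\rho_tx_t\le2kM$. ∎

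**Theorem 15.** An $\epsilon$-approximation of $\mathrm{OPT}$ can be computed in one pass with $O(\epsilon^{-2}L^2\log n)$ bits.

*Proof.* The space bound was shown above. Fix $k$, let $M=\mathrm{OPT}(k)$, and let $x$ be an integral optimum for $H_{\mathbf 1}(k-1)$.

*Small caches.* Suppose that $R\le\eta s$. Then $w=1$, $\hat m_R=m$, and $Y_t=1$ whenever $\rho_t\le1/\eta$. By Lemma 14, $x$ uses at most $2\eta M$ gaps with $\rho_t>1/\eta$. Hence $M\le\hat M(k)\le(1+2\eta)M$.

Now suppose that $R>\eta s$. Then $k>\eta s/16\ge1/\eta$ and $w\le\max\{1,\eta^2k\}\le\eta k$. Consequently,
$$k-1+2\eta k\le c\le k-1+3\eta k\le R.\tag{4}$$
Let $N=m-|\mathcal S|$ and $\hat N=\sum_{t\in[m]\setminus\mathcal S}Y_t(R)$. Then $\hat m_R=\hat N+\sum_{\mathcal S}Y_t$, and Lemma 8 gives $|\hat N-N|\le\eta N+\eta k$.

*Upper estimate.* Put $A=\sum_{\mathcal S}(1-x_t)$ and $B=\sum_{\mathcal L}x_t$. Then $M=N+A-B$, so $N+A\le2M$ by Lemma 14. Define
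$$a_t=\begin{cases}x_t&\text{if }t\in\mathcal S,\\x_t(1-\eta\rho_t)_+&\text{if }t\in\mathcal L,\end{cases}\qquad y_t=a_tY_t .$$
In both cases $a_t(1+\eta\rho_t)\le(1+\eta)x_t$. For every time $\tau$, Lemma 8 and (4) give
$$\sum_{t:\,\tau\in G_t}y_t\le\sum_{t:\,\tau\in G_t}a_t(1+\eta\rho_t)+\eta k\le(1+\eta)(k-1)+\eta k\le c.$$
Thus $y$ is feasible for $H_Y(c)$.

Using Lemma 8, the inequality $(1-v)_+^2\ge1-2v$, and Lemma 14, we obtain
$$\sum_{\mathcal L}y_t\ge\sum_{\mathcal L}x_t(1-\eta\rho_t)_+^2-\eta k\ge B-4\eta M-\eta k .$$
One more application of Lemma 8, to the short gaps, yields
$$\begin{aligned}
\hat M(k)&\le\hat N+\sum_{\mathcal S}(1-x_t)Y_t-\sum_{\mathcal L}y_t\\
&\le(1+\eta)(N+A)-B+4\eta M+3\eta k\\
&\le M+6\eta M+3\eta k .
\end{aligned}$$
By (3), this is at most $(1+12\eta)M=(1+\epsilon)M$.

*Lower estimate.* Let $\kappa=\lfloor(1+\epsilon)k\rfloor$ and $M'=\mathrm{OPT}(\kappa)$. Let $x'$ be an integral optimum for $H_{\mathbf 1}(\kappa-1)$, and let $\lambda$ attain the minimum in (1) for this program. Put
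$$\Lambda=\lambda([m]),\qquad b_t=(1-\lambda(G_t))_+,\qquad A'=\sum_{\mathcal S}(1-b_t),\qquad B'=\sum_{\mathcal L}b_t .$$
Fact 4 and (1) give
$$N+A'=M'+B'+(\kappa-1)\Lambda.\tag{5}$$
By complementary slackness, $b_t>0$ implies $x'_t=1$. Hence $b_t\le x'_t$, and Lemma 14 gives $\sum_{\mathcal L}\rho_tb_t\le2M'$ and $B'\le M'$.

We use the same $\lambda$ in (1) to bound $H_Y(c)$ from above. Applying Lemma 8 to each sum, and then (5), we get
$$\begin{aligned}
\hat M(k)&\ge\hat N+\sum_{\mathcal S}(1-b_t)Y_t-\sum_{\mathcal L}b_tY_t-c\Lambda\\
&\ge(1-\eta)(N+A')-B'-2\eta M'-3\eta k-c\Lambda\\
&=(1-3\eta)M'-\eta B'-3\eta k+\big((1-\eta)(\kappa-1)-c\big)\Lambda .
\end{aligned}$$
(Gaps with $\rho_t>1/\eta$ have $Y_t=0$, which only helps the second inequality.)

Since $\eta k\ge1$, we have $k+11\eta k\le\kappa\le2k$. Therefore $(1-\eta)(\kappa-1)\ge k-1+9\eta k\ge c$, and the last term is nonnegative. By (3), $\hat M(k)\ge(1-10\eta)M'\ge(1-\epsilon)M'$. ∎

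For additive error, the slack in the cache size can now be removed.

**Corollary 16.** In one pass and $O(\epsilon^{-2}L^2\log n)$ bits, the hit rate of OPT can be estimated to within $\epsilon$ at all cache sizes simultaneously.

*Proof.* Let $\kappa=\lfloor(1+\epsilon)k\rfloor$. If $\kappa>k$, then $k\ge2$, and scaling a fractional solution gives
$$H_{\mathbf 1}(\kappa-1)\le\frac{\kappa-1}{k-1}H_{\mathbf 1}(k-1)\le H_{\mathbf 1}(k-1)+2\epsilon m .$$
So $\mathrm{OPT}(\kappa)\ge\mathrm{OPT}(k)-2\epsilon m$ for every $k$. An $\epsilon$-approximation is therefore within $3\epsilon m$ of $\mathrm{OPT}(k)$. Apply Theorem 15 with accuracy $\epsilon/3$. ∎

### 7.2 Lower Bounds

Lemma 11 applies to OPT. Hence Theorem 15 and Corollary 16 are optimal up to the factor $L^2\log n$ whenever $n\ge\epsilon^{-2}$.

## 8 FIFO Curves

Take a Disjointness instance and let $u=2N-1$. Let $X_1,\dots,X_u$, $F_1,\dots,F_{2u}$ and $Z_1,\dots,Z_u$ be distinct pages outside $[N]\times\{0,1,2\}$. Our trace has $8u+1$ requests, in six phases:

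1. $X_1,\dots,X_u,F_1,\dots,F_{2u}$;
2. $X_u,\dots,X_1$;
3. $Z_1,\dots,Z_u$;
4. $X_1,\dots,X_u$;
5. $Q(\alpha,\beta)$;
6. $Z_1,\dots,Z_u$.

**Lemma 17.** For every $k\in[2u,3u]$, we have $\mathrm{FIFO}(k)=7u+1$ if $z=0$, and $\mathrm{FIFO}(k)\le6u$ otherwise.

*Proof.* Write $k=2u+j$, where $0\le j\le u$. Number the misses in order. A page is cached exactly when it was loaded by one of the last $k$ misses.

- Phase 1 has $3u$ misses. Of the pages $X_i$, exactly the last $j$ remain cached.
- Phase 2 hits on these $j$ pages. It then reloads the other $u-j$, as misses $3u+1,\dots,4u-j$.
- Phase 3 loads $Z_i$ as miss $4u-j+i$. The cache then holds the pages loaded after miss $5u-j-k=3u-2j$. This number lies in $[u,3u]$. So the pages reloaded in Phase 2 are present, and the other $j$ pages $X_i$ are absent.
- Phase 4 therefore has $u-j$ hits followed by $j$ misses. The total is now $5u$.
- Phase 5 has $u+1\le k$ requests, so it misses once on each of its distinct pages. The total becomes $6u+1-z$.

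Before Phase 6, the cache holds the pages loaded after miss $6u+1-z-k=4u-j+1-z$. If $z\ge1$, these include every $Z_i$, and Phase 6 has no misses. If $z=0$, then $Z_1$ has just been evicted, and $Z_2,\dots,Z_u$ are the oldest pages in the cache. Each request for $Z_i$ then misses and, if $i<u$, evicts $Z_{i+1}$. This adds $u$ misses. ∎

**Corollary 18.** For every sufficiently large $n$, there is a size $k_0=\Theta(n)$ with the following property. Let $C$ be the FIFO hit rate curve. Any $P$-pass algorithm that outputs a number in
$$\Big[\min_{k_0\le k\le3k_0/2}C(k)-\tfrac1{16},\ \ \max_{k_0\le k\le3k_0/2}C(k)+\tfrac1{16}\Big]$$
uses $\Omega(n/P)$ bits, even on traces of length $O(n)$. The same bound holds for $(p,\epsilon)$-grid estimates with $p\ge12$ and $\epsilon\le1/16$.

*Proof.* The construction uses $11N-4$ pages. Take $N=\lfloor(n+4)/11\rfloor$ and $k_0=2u$. By Lemma 17, the hit rates in the two cases differ by at least $(u+1)/(8u+1)>1/8$ throughout $[2u,3u]$. The output therefore decides Disjointness.

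Alice knows a prefix of the trace and Bob knows the rest. They can simulate an algorithm that uses $S$ bits with $O(PS)$ bits of communication, so Theorem 6 applies. For large $n$ we have $u\ge n/6$, so when $p\ge12$ some grid cell lies inside $[2u,3u]$. ∎

## 9 Conclusions and Open Questions

We have determined, up to logarithmic factors, the space needed to estimate the hit rate curves of LRU and OPT, and shown that FIFO requires linear space. The logarithmic factors remain open.

Definition 2 uses the same parameter for both errors. It would be interesting to find the exact tradeoff for OPT when the slack in the cache size is much smaller than the relative error in the miss count.

Our algorithms also assume that all pages have the same size and the same miss cost, and Lemma 13 relies on this. We do not know whether $\tilde O(\epsilon^{-2})$ bits suffice for the offline optimum with general sizes and costs.
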